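\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, a4wide, xcolor, enumerate, tikz, hyperref}
\definecolor{darkblue}{rgb}{0,0,0.7}
\hypersetup{colorlinks=true, citecolor=darkblue, linkcolor=darkblue}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\defn}[1]{\textsl{\color{darkblue} #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eIJ}{(\eps, I_\bullet, J_\circ)}
\newcommand{\sq}{{\scriptscriptstyle\square}}
\newcommand{\polygonS}{\mathrm{P}_{\sq}^{\eps}}
\newcommand{\polygonC}{\mathrm{P}_{\bullet\circ}^{\eps}}
\newcommand{\tree}{\mathsf{t}}
\newcommand{\Lat}{\mathrm{L}}
\newcommand{\Flip}{\mathrm{F}}
\DeclareMathOperator{\conv}{conv}

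\title{Contracted polygons and their Cambrian intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
V.~Pilaud proved that the increasing flip graph on $\eIJ$-trees is the Hasse diagram of an interval of the $\eps$-Cambrian lattice. We give a short direct proof. Contracting the white-to-black sides of $\conv(I_\bullet \cup J_\circ)$ turns these trees into the triangulations of a convex polygon that avoid certain diagonals, and these triangulations form an intersection of principal ideals and filters of a Cambrian lattice. The same description proves Pilaud's conjecture that the $\eIJ$-lattice is an interval of the $(\eps, I'_\bullet, J'_\circ)$-lattice whenever $I_\bullet \subseteq I'_\bullet$ and $J_\circ \subseteq J'_\circ$.
\end{abstract}

\maketitle

The type~$A$ Cambrian lattices of N.~Reading~\cite{Reading} order the triangulations of a convex polygon by slope increasing flips. They include the Tamari lattice, which contains as intervals the $\nu$-Tamari lattices of L.-F.~Pr\'eville-Ratelle and X.~Viennot~\cite{PRV}. C.~Ceballos, A.~Padrol and C.~Sarmiento~\cite{CPS} described these intervals by non-crossing bipartite trees, and V.~Pilaud~\cite{Pilaud} defined the analogous $\eIJ$-trees for an arbitrary signature~$\eps$. His main combinatorial theorem states that their increasing flip graph is the Hasse diagram of a lattice, and more precisely of an interval of the $\eps$-Cambrian lattice~\cite[Thms.~15 \& 17]{Pilaud}.

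The original proof first builds a theory of flips on these trees: a flippability criterion, the existence of a unique source and sink, and the non-revisiting chain property~\cite[Props.~3, 13 \& 14]{Pilaud}. It then establishes three vertex deletion lemmas~\cite[Lems.~19--21]{Pilaud} and iterates them in three stages. The lattice property is now also covered by the general theory of framing lattices of M.~von Bell and C.~Ceballos~\cite{vBC}, but we know of no other proof of the interval statement.

We show that the whole argument can take place among ordinary triangulations. A single contraction identifies the trees with the triangulations that avoid an explicit set of diagonals (Proposition~\ref{prop:bijection}), and a single lemma on slopes (Lemma~\ref{lem:ideal}) shows that these triangulations form an interval (Theorem~\ref{thm:main}). There is no induction on $I_\bullet$ and $J_\circ$, and we never need to know which edges of a tree can be flipped. The only result that we quote is Reading's description of the Cambrian lattice, on which the original proof also relies. The last section, which is not needed for the theorem, proves~\cite[Conj.~18]{Pilaud}, open until now as far as we know. We do not revisit the geometric realizations of~\cite{Pilaud}.

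\section{$\eIJ$-trees and admissible triangulations}

In this section, we recall the definitions and translate trees into triangulations.

\subsection{Polygons and slopes}

All our \defn{polygons} are convex, with at least two vertices and no two vertices on a vertical line. We write $p < q$ when $p$ lies to the left of~$q$. The leftmost and rightmost vertices are \defn{extreme}, and they cut the boundary into a \defn{lower} and an \defn{upper chain}. A non-extreme vertex~$p$ has two neighbors $p^- < p < p^+$ on its chain. A \defn{diagonal} is a segment $(p,q)$ joining two vertices, always written with $p < q$. It is either a \defn{side} or \defn{internal}. Two diagonals \defn{cross} if they are distinct and their relative interiors meet. A \defn{triangulation} is a maximal non-crossing set of diagonals.

We write $\gamma \succ \delta$ when $\gamma$ crosses $\delta$ and has a larger slope than~$\delta$. By convexity,
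\begin{equation}
\label{eq:cross}
\begin{aligned}
(i,j) \succ (u,v) & \iff \text{$i$ is strictly below and $j$ is strictly above the line $uv$} \\
& \iff \text{$u, i, v, j$ are distinct and in counterclockwise order.}
\end{aligned}
\end{equation}
An \defn{increasing flip} from a set $T$ of diagonals to another such set $T'$ replaces one diagonal $\gamma$ by a diagonal $\gamma' \succ \gamma$.

\begin{theorem}[{\cite[Thm.~6.3]{Reading}}]
\label{thm:Reading}
The increasing flips between the triangulations of a polygon~$Q$ are the cover relations of a lattice~$\Lat(Q)$.
\end{theorem}

For $\eps \in \{\pm\}^n$, let $\polygonS$ be a polygon with vertices $0_\sq < \dots < (n+1)_\sq$, where $k_\sq$ is on the upper chain if $\eps_k = {+}$ and on the lower chain if $\eps_k = {-}$. The \defn{$\eps$-Cambrian lattice} is~$\Lat(\polygonS)$.

\subsection{Bicolored polygons and their trees}

A \defn{bicolored polygon} is a polygon~$P$ with black and white vertices, whose leftmost vertex is black and whose rightmost vertex is white. We reserve the word \defn{edge} for the diagonals $(i,j)$ with $i$ black and $j$ white. A \defn{$P$-tree} is a maximal non-crossing set of edges. When two $P$-trees differ by a single edge, the two exchanged edges cross by maximality, so that exchanging the smaller slope for the larger one is an increasing flip. We denote by $\Flip(P)$ the directed graph of increasing flips on $P$-trees.

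Let $\polygonC$ be a polygon with vertices $0_\bullet < 1_\circ < 1_\bullet < \dots < n_\circ < n_\bullet < (n+1)_\circ$, where $k_\circ$ and $k_\bullet$ both lie on the chain prescribed by~$\eps_k$. As in~\cite{Pilaud}, let $I_\bullet$ and $J_\circ$ be nonempty sets of black and white vertices of $\polygonC$ with $\min(I_\bullet) < \min(J_\circ)$ and $\max(I_\bullet) < \max(J_\circ)$. These inequalities say exactly that $P = \conv(I_\bullet \cup J_\circ)$ is bicolored. The \defn{$\eIJ$-trees} are the $P$-trees, and the \defn{$\eIJ$-increasing flip graph} is~$\Flip(P)$.

\subsection{Trees versus triangulations of the contracted polygon}

Fix a bicolored polygon~$P$. Call a side $(w,b)$ of $P$ \defn{reversed} if its left endpoint $w$ is white and its right endpoint $b$ is black. These endpoints are not extreme, so the reversed sides are pairwise disjoint. Set $\pi(b) = w$ for each reversed side $(w,b)$, and let $\pi$ fix all other vertices. The \defn{contracted polygon}~$Q$ is the convex hull of the image of~$\pi$. See Figure~\ref{fig:contraction}.

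A vertex $p$ of $Q$ is \defn{active} if it is the image of a black vertex of~$P$. This black vertex is unique, and we denote it by~$\beta(p)$. The leftmost vertex is active and fixed by~$\beta$. Any other active vertex satisfies $p \le \beta(p) < p^+$, where $p^+$ is taken in~$Q$. The map $\pi(i,j) = (\pi(i), j)$ is thus a bijection from the edges of $P$ to the diagonals $(p,q)$ of $Q$ such that
\begin{equation}
\label{eq:image}
p \text{ is active,} \qquad q \text{ is white,} \qquad \text{and} \qquad \beta(p) < q.
\end{equation}
A diagonal of $Q$ is \defn{admissible} if it satisfies~\eqref{eq:image} or is a side of~$Q$. A triangulation of $Q$ is \defn{admissible} if all its diagonals are.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=.8,
  bl/.style={circle, draw, fill=black, inner sep=1.6pt},
  wh/.style={circle, draw, fill=white, inner sep=1.6pt}]
\begin{scope}
  \draw[gray] (0,0) -- (2,1.6) -- (4,1.6) -- (6,0) -- (5,-1) -- (3,-1.8);
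  \draw[dashed] (1,-1) -- (3,-1.8);
  \draw[very thick, red] (1,-1) -- (0,0) -- (2,1.6) (4,1.6) -- (0,0) -- (6,0) (3,-1.8) -- (6,0) -- (5,-1);
  \node[bl, label=left:{$0$}] at (0,0) {};
  \node[wh, label=below:{$1$}] at (1,-1) {};
  \node[wh, label=above:{$2$}] at (2,1.6) {};
  \node[bl, label=below:{$3$}] at (3,-1.8) {};
  \node[wh, label=above:{$4$}] at (4,1.6) {};
  \node[bl, label=below:{$5$}] at (5,-1) {};
  \node[wh, label=right:{$6$}] at (6,0) {};
\end{scope}
\begin{scope}[xshift=9cm]
  \draw[gray] (0,0) -- (2,1.6) -- (4,1.6) -- (6,0) -- (5,-1) -- (1,-1) -- cycle;
  \draw[very thick, red] (1,-1) -- (0,0) -- (2,1.6) (4,1.6) -- (0,0) -- (6,0) (1,-1) -- (6,0) -- (5,-1);
  \node[bl, label=left:{$0$}] at (0,0) {};
  \node[wh, label=below:{$1$}] at (1,-1) {};
  \node[wh, label=above:{$2$}] at (2,1.6) {};
  \node[wh, label=above:{$4$}] at (4,1.6) {};
  \node[bl, label=below:{$5$}] at (5,-1) {};
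  \node[wh, label=right:{$6$}] at (6,0) {};
\end{scope}
\end{tikzpicture}
\caption{A $P$-tree (left) and its admissible triangulation of~$Q$ (right). The only reversed side is dashed. The active vertices are $0$, $1$ and~$5$, with $\beta(1) = 3$.}
\label{fig:contraction}
\end{figure}

\begin{lemma}
\label{lem:pure}
Every maximal non-crossing set of admissible diagonals is a triangulation of~$Q$.
\end{lemma}

\begin{proof}
We first observe that for any admissible diagonal $(p,q)$,
\begin{equation}
\label{eq:admissible}
\beta(p) < q \text{ if $p$ is active,} \qquad \text{and} \qquad q \text{ is white if $p$ is inactive.}
\end{equation}
This needs checking only for a side. The first part then follows from the bounds on~$\beta(p)$. The second holds because an inactive vertex is white and is not followed in $P$ by a black vertex.

A maximal non-crossing set of admissible diagonals contains the sides of $Q$ and dissects $Q$ into cells. All sides of a cell are admissible, and by maximality none of its internal diagonals is. Suppose that a cell has vertices $c_0 < \dots < c_m$ with $m \ge 3$. Two sides of the cell start at~$c_0$, so either $c_0$ is the leftmost vertex of $Q$ or one of them is internal to~$Q$. In both cases $c_0$ is active. In the same way, $c_m$ is white.

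Applying~\eqref{eq:admissible} to the side $(c_0,c_1)$ of the cell gives $\beta(c_0) < c_1$. Hence $(c_0,c_m)$ is admissible, and is therefore a side of the cell. The other chain of the cell then visits all its vertices, so $(c_1,c_2)$ is a side of the cell, to which we apply~\eqref{eq:admissible}. If $c_1$ is active, then $(c_1,c_m)$ is admissible. If not, then $c_2$ is white and $(c_0,c_2)$ is admissible. Both diagonals are internal to the cell, a contradiction.
\end{proof}

\begin{proposition}
\label{prop:bijection}
The map $\Phi : \tree \mapsto \pi(\tree) \cup \{\text{sides of } Q\}$ is an isomorphism from $\Flip(P)$ to the graph of increasing flips on the admissible triangulations of~$Q$.
\end{proposition}

\begin{proof}
Two edges of $P$ satisfy $\gamma \succ \delta$ if and only if $\pi(\gamma) \succ \pi(\delta)$. Indeed, if their four endpoints have distinct images, then $\pi$ preserves their cyclic order and~\eqref{eq:cross} applies. Otherwise, the two edges share an endpoint, or are of the form $(i,w)$ and $(b,j)$ with $i < w < b < j$ for a reversed side $(w,b)$. Then neither the edges nor their images cross.

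Since the sides of $Q$ cross nothing, $\Phi$ is therefore a bijection from the $P$-trees to the maximal non-crossing sets of admissible diagonals, and both $\Phi$ and $\Phi^{-1}$ preserve increasing flips. These sets are the admissible triangulations by Lemma~\ref{lem:pure}.
\end{proof}

\begin{remark}
For $P = \polygonC$, all diagonals are admissible and $\Phi$ is the inverse of the bijection of~\cite[Prop.~5]{Pilaud}, whose Tamari case is used in~\cite{CPS}. The new point is to contract a side $(i_\circ, j_\bullet)$ even when $i \ne j$.
\end{remark}

\section{The $\eIJ$-interval}

We now prove the following result, which combines~\cite[Thms.~15 \& 17]{Pilaud}.

\begin{theorem}
\label{thm:main}
The $\eIJ$-increasing flip graph is isomorphic to the Hasse diagram of an interval of the $\eps$-Cambrian lattice. In particular, it is the Hasse diagram of a lattice, the \defn{$\eIJ$-lattice}.
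\end{theorem}

We count the empty set as an interval. The intervals of a finite lattice are then closed under intersection, since $[a,b] \cap [c,d] = [a \vee c, b \wedge d]$. Note also that the Hasse diagram of an interval is the subgraph that it induces in the Hasse diagram of the lattice.

\subsection{Intervals defined by a diagonal}

Here $Q$ is an arbitrary polygon. For a diagonal $\delta$ of~$Q$, let
\[
D(\delta) = \{T \in \Lat(Q) \mid \text{no $\gamma \in T$ has $\gamma \succ \delta$}\}
\quad\text{and}\quad
U(\delta) = \{T \in \Lat(Q) \mid \text{no $\gamma \in T$ has $\delta \succ \gamma$}\}.
\]
In what follows, ``above'' and ``below'' a diagonal mean strictly above and below its line.

\begin{lemma}
\label{lem:ideal}
The set $D(\delta)$ is a principal ideal of $\Lat(Q)$, and $U(\delta)$ is a principal filter.
\end{lemma}

\begin{proof}
Reflecting in a horizontal line reverses~$\succ$, so we only treat~$D(\delta)$. Write $\delta = (u,v)$.

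\smallskip
\emph{The set $D(\delta)$ is closed downwards.} Consider an increasing flip from $T \notin D(\delta)$ to~$T'$, and choose $(i,j) \in T$ with $(i,j) \succ \delta$. We show that $T' \notin D(\delta)$. This is clear unless the flip replaces $(i,j)$ by some $(i',j')$. In that case, $(i',j')$ has a larger slope than~$\delta$, so $i'$ is below $\delta$ or $j'$ is above~$\delta$. Note that $i, i' < j, j'$ since the exchanged diagonals cross. By~\eqref{eq:cross}, we get $(i',j) \succ \delta$ or $(i,j') \succ \delta$. Both belong to~$T'$, as sides of the quadrilateral of the flip.

\smallskip
\emph{Every maximal element of $D(\delta)$ contains~$\delta$.} Let $T \in D(\delta)$ with $\delta \notin T$. Walking along $\delta$ from $u$ to~$v$, we cross diagonals $\gamma_1, \dots, \gamma_m$ of~$T$. Each has its left endpoint above $\delta$ and its right endpoint below~$\delta$. Two consecutive ones bound a triangle, so they have either the same left endpoint or the same right endpoint. Take $k$ maximal such that $\gamma_1, \dots, \gamma_k$ have the same right endpoint. Let $a$ and $b$ be the vertices opposite to $\gamma_k$ in the triangles met just before and just after~$\gamma_k$. Then
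\begin{itemize}
\item $a$ is the left endpoint of $\gamma_{k-1}$, or $a = u$ if $k = 1$;
\item $b$ is the right endpoint of $\gamma_{k+1}$, or $b = v$ if $k = m$.
\end{itemize}
Thus $a$ is to the left of the point $\delta \cap \gamma_k$ and $b$ is to its right. Moreover, $a$ is below $\gamma_k$ and $b$ is above~$\gamma_k$, because $\delta \succ \gamma_k$. Hence flipping $\gamma_k$ to $(a,b)$ is increasing. As $a$ is not below~$\delta$, the resulting triangulation is still in~$D(\delta)$, so $T$ was not maximal.

\smallskip
Finally, $\delta$ cuts $Q$ into two polygons (possibly segments), each of which has a greatest triangulation by Theorem~\ref{thm:Reading}. The union $T_\delta$ of these two triangulations belongs to~$D(\delta)$, and every triangulation $T$ containing $\delta$ satisfies $T \le T_\delta$. Therefore $D(\delta) = \{T \mid T \le T_\delta\}$.
\end{proof}

\begin{remark}
We claim no novelty for this lemma. It is a polygon version of Bongartz completion (see~\cite{AIR}), and is close to the comparison criterion for framing lattices in~\cite{vBC}. Its first step is the case of triangulations of a claim in the proof of~\cite[Prop.~14]{Pilaud}.
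\end{remark}

\begin{corollary}
\label{coro:conditions}
Let $\delta$ be a diagonal of~$Q$, let $p$ be a non-extreme vertex, and let $x \le p^+$ be a point. Each of the following conditions on a triangulation $T$ defines an interval of~$\Lat(Q)$:
\begin{enumerate}[\upshape (a)]
\item $T$ contains $\delta$;
\item $T$ has no internal diagonal with left endpoint $p$;
\item $T$ has no internal diagonal with right endpoint $p$;
\item $T$ has no diagonal $(p,q)$ with $q < x$.
\end{enumerate}
\end{corollary}

\begin{proof}
Condition~(a) defines $D(\delta) \cap U(\delta)$. For the others, we may assume by reflection that $p$ is on the lower chain. Then $p$ is the only vertex below $(p^-,p^+)$, so (b) and (c) define $D\big((p^-,p^+)\big)$ and $U\big((p^-,p^+)\big)$ respectively.

Condition~(d) is void if no vertex lies strictly between $p$ and~$x$. Otherwise, all such vertices are on the upper chain; let $r$ be the rightmost one. They all lie above $(p^-,r^+)$, while $p$ lies below. Moreover, all vertices above $(p^-,r^+)$ are weakly to the left of~$r$, and all vertices below it except $p$ are to the right of~$r$. By~\eqref{eq:cross}, we have $(i,j) \succ (p^-,r^+)$ if and only if $i = p$ and $j \le r$. Hence (d) defines $D\big((p^-,r^+)\big)$.
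\end{proof}

\subsection{The interval of admissible triangulations}

It remains to compare~\eqref{eq:image} with Corollary~\ref{coro:conditions}.

\begin{proposition}
\label{prop:interval}
If $Q$ is the contracted polygon of a bicolored polygon, then its admissible triangulations form an interval of~$\Lat(Q)$.
\end{proposition}

\begin{proof}
A triangulation is admissible when its internal diagonals meet the three requirements of~\eqref{eq:image}. The extreme vertices never violate them. At a non-extreme vertex~$p$, they amount to Condition~(b) if $p$ is inactive, Condition~(c) if $p$ is black, and Condition~(d) with $x = \beta(p)$ if $p$ is active. The admissible triangulations thus form an intersection of intervals.
\end{proof}

\begin{example}
In Figure~\ref{fig:contraction}, Condition~(b) excludes $(2,5)$, $(2,6)$ and $(4,5)$, Condition~(c) further excludes $(0,5)$, and Condition~(d) excludes $(1,2)$. Two triangulations remain: the one shown, and the one obtained from it by the increasing flip of $(0,6)$ to $(1,4)$.
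\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $Q$ be the contracted polygon of $P = \conv(I_\bullet \cup J_\circ)$. By Propositions~\ref{prop:bijection} and~\ref{prop:interval}, the nonempty graph $\Flip(P)$ is isomorphic to the Hasse diagram of an interval of~$\Lat(Q)$.

If $k_\circ$ and $k_\bullet$ are both vertices of~$P$, they form a reversed side, so $Q$ has at most one vertex labeled~$k$. Forgetting the colors thus identifies $Q$ with a subpolygon of~$\polygonS$. This preserves the left-to-right and cyclic orders, hence the relation~$\succ$. Triangulate arbitrarily the parts of $\polygonS$ outside~$Q$, and let $S$ consist of the diagonals used together with the sides of~$Q$. Then $T \mapsto T \cup S$ identifies the triangulations of $Q$ and their increasing flips with the triangulations of $\polygonS$ containing $S$ and their increasing flips. By Corollary~\ref{coro:conditions}\,(a), $\Lat(Q)$ is therefore an interval of~$\Lat(\polygonS)$, and so is any interval of~$\Lat(Q)$.
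\end{proof}

\section{Nested $\eIJ$-lattices}

As a further application, we settle~\cite[Conj.~18]{Pilaud}. Both pairs in the next statement are assumed to span bicolored polygons, as before.

\begin{theorem}
\label{thm:nested}
If $I_\bullet \subseteq I'_\bullet$ and $J_\circ \subseteq J'_\circ$, then the $\eIJ$-lattice is isomorphic to an interval of the $(\eps, I'_\bullet, J'_\circ)$-lattice.
\end{theorem}

We need the size of a $P$-tree. It is known from~\cite[Prop.~1]{Pilaud}, and can also be read from~$\Phi$.

\begin{lemma}
\label{lem:size}
If a bicolored polygon $P$ has $N$ vertices, then every $P$-tree has $N-1$ edges.
\end{lemma}

\begin{proof}
This is clear for $N = 2$. Let $N \ge 3$ and let $r$ be the number of reversed sides. Both chains start black and end white, so exactly $r+2$ sides of $P$ are edges. These lie in every $P$-tree $\tree$, and are precisely the edges that $\pi$ sends to sides of~$Q$. The other edges of $\tree$ correspond to the $N-r-3$ internal diagonals of the triangulation $\Phi(\tree)$ of the $(N-r)$-gon~$Q$.
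\end{proof}

The proof below shifts a whole run of black vertices. This extends the two constructions of \cite[Lems.~20 \& 21]{Pilaud}, which attach a leaf and transfer the edges of a single black vertex.

\begin{proof}[Proof of Theorem~\ref{thm:nested}]
Add the missing vertices one at a time, starting with $\min(I'_\bullet)$ and $\max(J'_\circ)$ if they are missing. All intermediate polygons are bicolored. It thus suffices to show that $\Flip(P)$ is isomorphic to an interval of $\Flip(P')$ when $P$ and $P'$ are bicolored and $P$ is obtained from $P'$ by deleting one vertex~$a_0$.

A half-turn combined with an exchange of the colors preserves edges and slopes, so we may assume that $a_0$ is black. We may also assume that $a_0$ is not extreme. Indeed, if it is leftmost, then the second vertex from the left is black and adjacent to~$a_0$. Deleting that vertex instead yields the same colors and the same left-to-right and cyclic orders, hence the same flip graph.

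Follow the chain of $a_0$ to the right, through black vertices $a_1, \dots, a_m$ (with $m \ge 0$), until the first white vertex~$c$. Let $\sigma$ send $a_k$ to $a_{k-1}$ for $1 \le k \le m$ and fix the other vertices of~$P$. It preserves the colors and the cyclic order, and only moves black vertices to the left. It therefore embeds the edges of $P$ into those of~$P'$, preserving $\succ$ in both directions. Apart from the side $(a_m,c)$, the edges of $P'$ that it misses are
\begin{equation}
\label{eq:missed}
(a_m, j) \text{ with } j \ne c, \qquad\text{and}\qquad (a_{k-1}, j) \text{ with } 1 \le k \le m \text{ and } j < a_k.
\end{equation}
The side $(a_m,c)$ belongs to all $P'$-trees. By Lemma~\ref{lem:size}, the map $\tree \mapsto \sigma(\tree) \cup \{(a_m,c)\}$ is thus an isomorphism from $\Flip(P)$ to the subgraph of $\Flip(P')$ induced by the $P'$-trees avoiding~\eqref{eq:missed}.

Now let $Q$, $\pi$ and $\Phi$ refer to the contraction of~$P'$, and put $p_k = \pi(a_k)$. Then $p_0, \dots, p_m, c$ are consecutive on a chain of~$Q$, no $p_k$ is extreme, and $p_k = a_k$ for $k \ge 1$. So a $P'$-tree $\tree'$ avoids~\eqref{eq:missed} if and only if $\Phi(\tree')$ satisfies Condition~(b) at~$p_m$, and Condition~(d) at $p_{k-1}$ with $x = p_k$ for all $1 \le k \le m$. By Corollary~\ref{coro:conditions}, these conditions cut out a subinterval of the interval of Proposition~\ref{prop:interval}, whose Hasse diagram is~$\Flip(P')$.
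\end{proof}

\end{document}
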